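\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,top=3.2cm,right=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\pair}[1]{\langle#1\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Tautological forms by separation of variables]
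{Tautological forms on moduli spaces of curves by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G15, 14H10, 14H15}

\begin{abstract}
We give a short proof of the theorem of de Jong and van der Lugt that the rings
of tautological forms on moduli spaces of marked curves have finite dimension.
The point is that, over Teichm\"uller space, the Arakelov form of the diagonal is
a finite sum of products of forms on the two factors. The same formula yields
their results on normal functions, on forms of degree two and on the
Kawazumi--Zhang invariant.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{JL}, de Jong and van der Lugt lifted the tautological rings of the
moduli spaces of marked curves from cohomology to differential forms, and proved
that the lifted rings still have finite dimension. The aim of this note is to give
a simpler proof of this theorem, and of the four other main results of \cite{JL}.

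\subsection{The rings of tautological forms}

Fix $g\ge2$. Let $\cC_g^r$ be the $r$-fold fiber power of the universal curve
$\cC_g\to\cM_g$, with $\cC_g^0=\cM_g$. The \emph{tautological morphisms} are the maps
\[ p_{i_1\dots i_s}\colon\cC_g^r\to\cC_g^s,\qquad
   (C,x_1,\dots,x_r)\mapsto(C,x_{i_1},\dots,x_{i_s}). \]
They are submersions when the indices are distinct. Let $\Delta$ denote both the
diagonal in $\cC_g^2$ and the morphism $p_{11}$. Arakelov's Green's function $G$
defines a smooth metric on $\cO(\Delta)$ with $\|1\|=G$. Its Chern form is
denoted by $h$.

\begin{definition}
Call a system of $\R$-subalgebras of the algebras of smooth forms $A^*(\cC_g^r)$,
$r\ge0$, \emph{stable} if it is preserved by pullback along tautological morphisms
and by fiber integration along tautological submersions. The \emph{rings of
tautological forms} $\tR^*(\cC_g^r)$ constitute the smallest stable system that
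contains $h$.
\end{definition}

The first examples of tautological forms are
\[ e^A=\Delta^*h,\qquad e_1^A=\int_{\cC_g/\cM_g}(e^A)^2,\qquad
   \nu=\int_{\cC_g^2/\cM_g}h^3 . \]
We use the same symbol for a form on $\cM_g$ and for its pullbacks.

\subsection{Statement of the main results}

The five theorems below are those of \cite{JL}, with the same letters. The central
one is Theorem~\ref{thm:C}.

Let $\omega_0$ be the Betti form on the universal Jacobian $\cJ_g$, see
\eqref{eq:betti}. Integers $m_1,\dots,m_r,n$ with $\sum m_i=(2g-2)n$ determine a map
\[ F_m\colon\cC_g^r\to\cJ_g,\qquad
   (C,x_1,\dots,x_r)\mapsto[m_1x_1+\dots+m_rx_r-nK_C]. \]
We write $\delta=F_{(1,-1)}$.

\begin{mainthm}\label{thm:A}
The forms $F_m^*\omega_0$ are tautological. More precisely,
\[ -2F_m^*\omega_0=\sum_{i<j}2m_im_j\,p_{ij}^*h
   +\sum_i(m_i^2+2m_in)\,p_i^*e^A+n^2e_1^A . \]
\end{mainthm}

\begin{mainthm}\label{thm:B}
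The smallest stable system that contains $2\delta^*\omega_0$ is the system of
rings $\tR^*(\cC_g^r)$.
\end{mainthm}

\begin{mainthm}\label{thm:C}
For all $g\ge2$ and $r\ge0$, the real vector space $\tR^*(\cC_g^r)$ has finite
dimension.
\end{mainthm}

The difficulty in Theorem~\ref{thm:C} is that a tautological form may involve
integration over arbitrarily many points, coupled to each other by copies of $h$.
We uncouple them. On the universal curve over Teichm\"uller space there are a closed
$2$-form $a$ and closed $1$-forms $\xi^1,\dots,\xi^{2g}$ such that
\begin{equation}\label{eq:intro}
 h=p_1^*a+p_2^*a-\sum_{k=1}^g
 \left(p_1^*\xi^k\wedge p_2^*\xi^{g+k}-p_1^*\xi^{g+k}\wedge p_2^*\xi^k\right).
\end{equation}
Every multiple integral therefore breaks up into single integrals of monomials in
$a$ and the $\xi^k$, and only finitely many of these monomials are non-zero. The
argument also gives a bound $\dim\tR^*(\cC_g^r)\le N_g\,4^{gr}$ with $N_g$
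independent of $r$, see Remark~\ref{rem:bound}.

In degree two one can be explicit.

\begin{mainthm}\label{thm:D}
Let $r\ge0$. The forms $p_{ij}^*h$ $(1\le i<j\le r)$, $p_i^*e^A$ $(1\le i\le r)$,
$e_1^A$ and $\nu$ are a basis of $\tR^2(\cC_g^r)$ if $g\ge3$. If $g=2$, one
obtains a basis by omitting $\nu$.
\end{mainthm}

The \emph{Kawazumi--Zhang invariant} \cite{Ka08,Zh} is the smooth function
$\varphi=\int_{\cC_g^2/\cM_g}\log G\;h^2$ on $\cM_g$.

\begin{mainthm}\label{thm:E}
The form $\frac1{\pi\ii}\del\delbar\varphi$ equals $\nu-e_1^A$, is non-zero, and
spans the space of exact forms in $\tR^2(\cM_g)$. If $g\ge3$, a smooth real function
$f$ on $\cM_g$ has tautological Levi form $\frac1{\pi\ii}\del\delbar f$ if and only
if $f\in\R\varphi+\R$.
\end{mainthm}

\subsection{Relation with earlier work}

The only earlier proof of Theorem~\ref{thm:C} known to us is that of
\cite{JL,Lu}. It attaches forms to marked graphs, matches operations on forms with
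operations on graphs, derives six contraction rules with the help of the metrized
Deligne pairing, and counts contracted graphs. None of these steps occurs here.
For the other theorems we also dispense with Moret-Bailly's isometry between the
Deligne pairing and the Poincar\'e bundle, the boundary asymptotics of $\varphi$,
the Laplace eigenvalue equation for $\varphi$ in genus two, and the determination
of the Picard group of $\cM_g$.

Formula \eqref{eq:intro} is a rearrangement of a known identity. For a single curve
it is due to Arakelov \cite[Proposition~3.1]{Ar}, and in cohomology to Morita
\cite{Mo}. For forms it is equivalent to identity (K3) of de Jong
\cite[Theorem~1.4]{Jo}, and our \eqref{eq:c} corresponds to his (K1); both are proved
there with the Deligne pairing. The $1$-forms $\xi^k$ appear in \cite{Ka08,Jo}. The
description of tautological \emph{classes} by symplectic contractions, which we
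imitate in Lemma~\ref{lem:span}, comes from Kawazumi and Morita \cite{Ka98,KM};
see also Petersen, Tavakol and Yin \cite{PTY}. What we contribute is a direct proof
of \eqref{eq:intro}, the observation that it implies finiteness at once, and a
positivity argument for the non-vanishing statements in Theorems~\ref{thm:D}
and~\ref{thm:E}.

No result of \cite{Jo,JL,Lu} is assumed. We use the Poincar\'e--Lelong formula and
textbook facts about Jacobians and Teichm\"uller space. For $g\ge3$,
Theorems~\ref{thm:D} and~\ref{thm:E} rely in addition on the Satake
compactification, as they do in \cite{JL}.

\subsection{Overview of the paper}

Section~\ref{sec:prelim} fixes notation. We prove \eqref{eq:intro} in
Section~\ref{sec:sep} and deduce Theorem~\ref{thm:C} in Section~\ref{sec:C}.
Sections~\ref{sec:AB} and~\ref{sec:DE} treat the remaining theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Teichm\"uller space}

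Let $X\to T$ be the universal curve over Teichm\"uller space
\cite[Chapter~XV]{ACG}. Its fiber powers $X^r$, with $X^0=T$, are connected complex
manifolds, and forms on $\cC_g^r$ are the forms on $X^r$ that are invariant under
the mapping class group. Stability makes sense for systems of subalgebras of the
$A^*(X^r)$ too. The invariant forms in a stable system again form a stable system.
Hence every stable system in the $A^*(X^r)$ that contains $h$ contains all
tautological forms.

We omit wedge signs. For a form $\alpha$ on $X$ we put $\alpha_i=p_i^*\alpha$, and
for a form $\alpha$ on $X^2$ we put $\alpha_{ij}=p_{ij}^*\alpha$, allowing $i=j$. To
keep subscripts free for this purpose we write
\[ e=e^A,\qquad \kappa=e_1^A . \]
The symbol $\int$ means integration along $X\to T$, and $\int_i$ means integration
over the $i$-th point.

\subsection{The Green's function}

On a fiber $C$ put $\mu=\frac{\ii}{2g}\sum\eta_k\bar\eta_k$, where the $\eta_k$ are
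a basis of the holomorphic differentials, orthonormal for
$\frac\ii2\int_C\eta\bar\eta'$. The Green's function \cite{Ar} is the symmetric
function on $C\times C$ determined by
\begin{equation}\label{eq:green}
 \frac1{\pi\ii}\del\delbar\log G(x,\cdot)=\mu-[x],\qquad
 \int_C\log G(x,\cdot)\,\mu=0 .
\end{equation}
Here $[D]$ is the current of integration over a divisor $D$. For a non-zero
holomorphic section $\ell$ of a Hermitian line bundle $L$, the Poincar\'e--Lelong
formula reads
\begin{equation}\label{eq:PL}
 c_1(L)-[\operatorname{div}\ell]=\frac1{\pi\ii}\del\delbar\log\|\ell\| ;
 \quad\text{in particular}\quad h-[\Delta]=\frac1{\pi\ii}\del\delbar\log G .
\end{equation}
Thus $h$ is a symmetric closed real $(1,1)$-form which restricts to $\mu$ on the
fibers of $p_1$. By adjunction, $-e$ is the Chern form of a metric on the relative
cotangent bundle.

\subsection{The Betti form}

Fix a symplectic basis for the homology of the reference surface, and let $\Omega$
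be the resulting period matrix on $T$. The Jacobian of $X\to T$ is
$J=(\C^g\times T)/(\Z^g+\Omega\Z^g)$. Write $z\in\C^g$ as $u+\Omega v$ with
$u,v\in\R^g$. Then $\theta=(du,dv)$ is a closed $\R^{2g}$-valued $1$-form on $J$.
Pulling back $\theta$ turns fiberwise sums of maps to $J$ into sums of forms.

Let $Q=\left(\begin{smallmatrix}0&1_g\\-1_g&0\end{smallmatrix}\right)$. On
$\R^{2g}$-valued $1$-forms we have the \emph{symmetric} pairing
$\pair{\alpha,\gamma}=\sum_{k,l}Q_{kl}\,\alpha^k\gamma^l$. The Betti form is
$\omega_0=\sum_k du^k\,dv^k$, see \cite[Section~2]{CGHX}. Equivalently,
\begin{equation}\label{eq:betti}
 2\omega_0=\pair{\theta,\theta}=\ii\,\zeta^{\top}(\Im\Omega)^{-1}\bar\zeta,\qquad
 \zeta=du+\Omega\,dv=dz-d\Omega\,(\Im\Omega)^{-1}\Im z ,
\end{equation}
so $\omega_0$ is a semipositive $(1,1)$-form.

Let $F\colon X\to J$ be the map $x\mapsto[(2g-2)x-K_C]$, and put
\[ \xi=\frac{F^*\theta}{2g-2},\qquad b=\pair{\xi,\xi},\qquad
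   b_{ij}=\pair{\xi_i,\xi_j}. \]
Since $(2g-2)F_m=\sum m_i\,F\circ p_i$, we have $F_m^*\theta=\sum m_i\xi_i$ and hence
\begin{equation}\label{eq:Fm}
 2F_m^*\omega_0=\sum_{i,j}m_im_j\,b_{ij} .
\end{equation}
The cases $m=(2g-2)$ and $m=(1,-1)$ show that the closed real forms $b$ and $b_{12}$
have type $(1,1)$.

On a fiber $C$, the map $F$ is a translate of $2g-2$ times an Abel--Jacobi map.
So the components $\xi^1,\dots,\xi^{2g}$ restrict to the basis of harmonic $1$-forms
dual to our homology basis, and $\int\xi^k\xi^l=Q_{kl}$. As $Q^2=-1$, this gives
\begin{equation}\label{eq:bxi}
 \int_2b_{12}\,\xi_2=-\xi .
\end{equation}

\section{Separation of variables}\label{sec:sep}

In the next two lemmas $q\colon Y\to S$ is the pullback of $X\to T$ along a
holomorphic map of manifolds $S\to T$, and $\xi$ also denotes the pullback of $\xi$
to $Y$.

\begin{lem}\label{lem:stokes}
Let $L$ be a Hermitian line bundle on $Y$ with a holomorphic section $\ell$ whose
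divisor is a sum of disjoint sections $s_j$ of $q$. Then
$\int_qc_1(L)\,\xi=\sum_js_j^*\xi$.
\end{lem}

\begin{proof}
Multiply \eqref{eq:PL} by the closed form $\xi$ and push forward. The difference of
the two sides in the lemma is then $\frac1{\pi\ii}df$, where $f$ is the function
obtained by integrating $\delbar\log\|\ell\|\wedge\xi$ over the fibers. On a fiber
$C$ the $(1,0)$-part $\xi'$ of $\xi$ is holomorphic, so the integrand is
$d(\log\|\ell\|\cdot\xi')$. Circles of radius $\epsilon$ about the zeros of $\ell$
contribute $O(\epsilon|\log\epsilon|)$ in Stokes' theorem. Hence $f=0$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $\sigma$ be a closed real $(1,1)$-form on $Y$ which restricts to zero on every
fiber and satisfies $\int_q\sigma\,\xi=0$. Then $\sigma$ is the pullback of a form
on $S$.
\end{lem}

\begin{proof}
Take local holomorphic coordinates $t_j$ on $S$ and a fiber coordinate $x$. By
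assumption $\sigma$ has no term $dx\,d\bar x$, so
\[ \sigma=\sum_j\left(f_j\,dt_j\,d\bar x+\bar f_j\,d\bar t_j\,dx\right)
   +\sum_{j,k}f_{jk}\,dt_j\,d\bar t_k . \]
On a fiber $C$ the forms $f_j\,d\bar x$ glue to a global form $\gamma_j$, namely the
contraction of $\sigma$ with any lift of $\del/\del t_j$. The coefficient of
$dx\,dt_j\,d\bar x$ in $d\sigma=0$ is $\del f_j/\del x$, so $\gamma_j$ is
antiholomorphic. The coefficient of $dt_j$ in $\int_q\sigma\,\xi=0$ is
$\int_C\gamma_j\,\xi$, so $\gamma_j$ has cohomology class zero. Therefore
$\gamma_j=0$. Only the last sum remains, and $d\sigma=0$ shows that its coefficients
are constant along the fibers.
\end{proof}

We can now prove \eqref{eq:intro}.

\begin{prop}\label{prop:sep}
Put $a=\frac12(e+b)$. Then $h=a_1+a_2-b_{12}$.
\end{prop}

\begin{proof}
The symmetric form $\rho=h+b_{12}$ restricts to $\mu$ on the fibers of
$p_1\colon X^2\to X$. Lemma~\ref{lem:stokes} for $\cO(\Delta)$ gives
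$\int_2h\,\xi_2=\xi$, so by \eqref{eq:bxi} we have
\begin{equation}\label{eq:rho}
 \int_2\rho\,\xi_2=0 .
\end{equation}
Thus Lemma~\ref{lem:rigid} applies to $\rho_{13}-\rho_{23}$ on the family
$p_{12}\colon X^3\to X^2$. It follows that this form has the same pullback along the
two sections $x_3=x_1$ and $x_3=x_2$:
\[ \rho_{11}-\rho_{21}=\rho_{12}-\rho_{22}. \]
Since $\rho_{21}=\rho_{12}=\rho$ and $\rho_{ii}=2a_i$, this says that $\rho=a_1+a_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

Finitely many closed homogeneous forms on a connected manifold generate an
$\R$-algebra of finite dimension. Indeed, those of degree zero are constants, and
long products of the others vanish.

In particular the algebra $\Lambda\subset A^*(X)$ generated by
$a,\xi^1,\dots,\xi^{2g}$ has finite dimension. Then so does the algebra
$B\subset A^*(T)$ generated by the closed forms $\int\lambda$, where $\lambda$ runs
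through a homogeneous basis of $\Lambda$. Let $E_r\subset A^*(X^r)$ be the span of
the products
\[ \gamma\cdot p_1^*\lambda^{(1)}\cdots p_r^*\lambda^{(r)},\qquad
   \gamma\in B,\quad\lambda^{(1)},\dots,\lambda^{(r)}\in\Lambda . \]
This is a subalgebra of dimension at most $\dim B\cdot(\dim\Lambda)^r$.

The system $(E_r)$ is stable. Pullback along a tautological morphism merely regroups
the factors of a product. A tautological submersion is composed of a permutation,
along which integration is pullback by the inverse, and of maps forgetting the last
point. Integration over the last point replaces the factor $p_r^*\lambda^{(r)}$ by
$\int\lambda^{(r)}\in B$.

By Proposition~\ref{prop:sep} we have $h\in E_2$. Hence $\tR^*(\cC_g^r)\subset E_r$
for all $r\ge0$. \qed

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:AB}

We first express $a$ and $b$ in terms of $e$ and $\kappa$.

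\begin{prop}\label{prop:a}
Put $c=-\kappa/(4g-4)$. Then
\begin{gather}
 \int a=1,\qquad\int a\,\xi=0,\qquad\int a^2=0,\label{eq:a}\\
 e=c-(2g-2)a,\qquad b=2ga-c .\label{eq:c}
\end{gather}
\end{prop}

\begin{proof}
Recall that $\rho=a_1+a_2$ restricts to $\mu$ on the fibers of $p_1$. So $a$ restricts
to $\mu$ on each fiber $C$, and $\int a=1$. Equation~\eqref{eq:rho} becomes
$\int a\,\xi=0$. Using Proposition~\ref{prop:sep}, then \eqref{eq:PL} multiplied by
the closed $(1,1)$-form $a_2$, and then \eqref{eq:green}, we find
\[ \int a^2=\Bigl(\int_2h\,a_2\Bigr)-a
   =\frac1{\pi\ii}\del\delbar\int_2\log G\;a_2=0 . \]

A general holomorphic differential on $C$ has simple zeros. Locally on $T$ there is
thus a relative differential whose divisor is a sum of disjoint sections
$s_1,\dots,s_{2g-2}$. We have $\sum F\circ s_j=0$, so Lemma~\ref{lem:stokes} gives
$\int e\,\xi=-\sum s_j^*\xi=0$. The normalized differentials have Gram matrix
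$\Im\Omega$, so \eqref{eq:betti} gives $b|_C=2g\mu$. Lemma~\ref{lem:rigid} now shows
that
\[ c':=e+(2g-2)a=2ga-b \]
comes from $T$. Finally $\kappa=\int(c'-(2g-2)a)^2=-(4g-4)c'$ by \eqref{eq:a}, so
$c'=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:Fm}, Proposition~\ref{prop:sep} and \eqref{eq:c},
\[ -2F_m^*\omega_0=\sum_{i,j}m_im_j(h_{ij}-a_i-a_j)
   =\sum_{i,j}m_im_jh_{ij}+2n\sum_im_i(e_i-c). \]
It remains to note that $h_{ii}=e_i$ and $-2n\sum_im_ic=n^2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A} the form $w=2\delta^*\omega_0=2h-e_1-e_2$ is tautological. To
recover $h$ from $w$ we use the same two integrals as \cite[Section~6]{JL}.

We have seen that $\int_2h\,\alpha=\Delta^*\alpha$ for $\alpha=1,\xi_2^k,a_2$. By the
projection formula this extends to combinations of these forms with coefficients
pulled back along $p_1$, and so to $\alpha=h,e_1,e_2$. Together with $\int e=2-2g$
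this gives
\[ \int_2w^2=\kappa-4ge,\qquad\int(\kappa-4ge)^2=16g(2g-1)\kappa . \]
A stable system containing $w$ therefore contains $\kappa$, hence $e$, hence $h$.
\end{proof}

\begin{remark}\label{rem:bound}
Since $e\in\Lambda$ we have $c\in B$. By \eqref{eq:c} the $B$-module $E_r$ is
therefore generated by the square-free monomials in the $2gr$ forms $\xi_i^k$. Thus
$\dim\tR^*(\cC_g^r)\le4^{gr}\dim B$.
\end{remark}

\section{Proof of Theorems~\ref{thm:D} and~\ref{thm:E}}\label{sec:DE}

Put $\beta=\int_1\int_2b_{12}^3$. We claim that
\begin{equation}\label{eq:three}
 \int b\,\xi=0,\qquad\int b^2=\frac g{g-1}\,\kappa,\qquad
 \nu=-\frac3{2g-2}\,\kappa-\beta .
\end{equation}
The first two identities follow from $b=2ga-c$ and \eqref{eq:a}. For the third,
expand $h^3=(a_1+a_2-b_{12})^3$. The terms of degree at most one in $b_{12}$
integrate to zero, because $\int1$, $\int\xi$, $\int a\,\xi$ and $\int a^2$ vanish. By
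\eqref{eq:bxi} we have $\int_2b_{12}^2=-b$, so $3(a_1+a_2)b_{12}^2$ contributes
$-6\int ab=6c$. The last term contributes $-\beta$.

\begin{lem}\label{lem:span}
The forms $h_{ij}$ $(i<j)$, $e_i$, $\kappa$ and $\nu$ span $\tR^2(\cC_g^r)$.
\end{lem}

\begin{proof}
We repeat the argument of Section~\ref{sec:C}, keeping track of indices. Let $\tau_d$
be the alternating tensor whose components are the $(d-2)$-forms
$\int\xi^{k_1}\cdots\xi^{k_d}$. Then $\tau_0=\tau_1=0$ and $\tau_2=Q$. By a
\emph{contraction} we mean a form obtained from a possibly empty product of tensors
$\xi_i$ and $\tau_d$ $(d\ge3)$ by grouping all indices in pairs $(k,l)$ and summing
each pair against $Q_{kl}$.

The $\R[c]$-spans of the contractions are algebras, are preserved by pullback, and
contain $h$ because $2ga=b+c$. Integration over the $i$-th point replaces the factors
$\xi_i$, say $d$ in number, by $\pm\tau_d$. For $d\le1$ the result is zero. For $d=2$
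the new factor $Q$ is absorbed using $Q^2=-1$, leaving a multiple of a contraction.
So these spans form a stable system, and contain all tautological forms.

In degree two they are spanned by $c$ and the contractions of $\xi_i\xi_j$, $\tau_4$,
$\xi_i\tau_3$ and $\tau_3\tau_3$. The first two kinds give $\pm b_{ij}$ and
$\pm\int b^2$. Pairing two indices of one $\tau_3$ gives $\pm\int b\,\xi=0$, so the
last two kinds give only $0$ and $\pm\beta$. By Proposition~\ref{prop:sep},
\eqref{eq:c} and \eqref{eq:three}, all these are combinations of the forms in the
lemma.
\end{proof}

The semipositivity in the next lemma is of a familiar kind, compare
\cite[Lemma~4.4]{BHJ}. We need strict positivity.

\begin{lem}\label{lem:positive}
The $(1,1)$-form $\kappa$ is positive definite on $T$.
\end{lem}

\begin{proof}
Restrict $X$ to an embedded holomorphic disc in $T$, with coordinate $t$ and central
fiber $C$. Let $x$ be a local fiber coordinate, and let $(2g-2)z(t,x)$ be a local lift
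of $F$ to $\C^g$. Then $b=\ii\,\zeta^\top(\Im\Omega)^{-1}\bar\zeta$ with $\zeta$ as in
\eqref{eq:betti}. So $b^2\ge0$, and $\kappa\ge0$ by \eqref{eq:three}.

Suppose that the restriction of $\kappa$ vanishes at $t=0$. Then $b^2$ vanishes at
every point of $C$, so at each such point $\zeta$ kills a non-zero $(1,0)$-vector. The
entries of $z_x\,dx$ are a basis of the holomorphic differentials on $C$, so
$\zeta(\del_x)=z_x$ is nowhere zero. Hence $\del_t$ has a unique lift
$\del_t+f\del_x$ along $C$ that is killed by $\zeta$. This lift is smooth and
satisfies
\[ z_t+fz_x=\Omega_t(\Im\Omega)^{-1}\Im z . \]
Applying $\del/\del\bar x$ gives $f_{\bar x}\,z_x=M\,\overline{z_x}$ with a constant
matrix $M$. On the open set where $f_{\bar x}\ne0$, the canonical map
$[z_x]\colon C\to\mathbb P^{g-1}$ is then both holomorphic and antiholomorphic. The
canonical map is not constant, so this set is empty. Thus $\del_t$ has a holomorphic
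lift along $C$, and its Kodaira--Spencer class is zero. This is impossible, as the
Kodaira--Spencer map of $X\to T$ is an isomorphism.
\end{proof}

\begin{lem}\label{lem:nonzero}
We have $\frac1{\pi\ii}\del\delbar\varphi=\nu-\kappa\ne0$. If $g=2$, then
$\nu=-\frac32\kappa$.
\end{lem}

\begin{proof}
For the first identity, multiply \eqref{eq:PL} by $h^2$ and integrate over both
points, as in \cite[Proposition~5.3]{Jo}.

Let $H\subset T$ be a component of the hyperelliptic locus. It is a complex
submanifold of dimension $2g-1$, and $H=T$ if $g=2$. Over $H$ the hyperelliptic
involution $\iota$ satisfies $F\circ\iota=-F$, so $\iota^*\xi=-\xi$. Applying $\iota$
to the first point changes the sign of $b_{12}^3$ and preserves its fiber integral.
Hence $\beta|_H=0$. (Kawazumi \cite{Ka22} uses the same symmetry for his form
$e_1^J$.) By \eqref{eq:three} we get $\nu|_H=-\frac3{2g-2}\kappa|_H$, and
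$\kappa|_H\neq0$ by Lemma~\ref{lem:positive}. Both remaining claims follow.
\end{proof}

\begin{lem}\label{lem:complete}
Let $g\ge3$. Then $\kappa$ is not exact on $\cM_g$, and the only pluriharmonic
functions on $\cM_g$ are the constants.
\end{lem}

\begin{proof}
For $g\ge3$ the Satake compactification of the coarse moduli space is an irreducible
projective variety whose boundary has codimension at least two, see
\cite[Chapter~2]{HM}. Cutting it with general hypersurfaces of large degree through
two given points of the moduli space gives an irreducible complete curve that
contains these points and avoids the boundary. After a finite cover and
normalization we obtain a compact connected Riemann surface $Z$ and a non-constant
holomorphic map $Z\to\cM_g$ whose image contains both points.

By Lemma~\ref{lem:positive} we have $\int_Z\kappa>0$, so $\kappa$ is not exact. A
pluriharmonic function is constant on $Z$, so it takes the same value at the two
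points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemma~\ref{lem:span} we only have to find the linear relations among the forms
$h_{ij}$, $e_i$, $\kappa$ and $\nu$. On a fiber $C^r$ these restrict to
$\mu_i+\mu_j-b_{ij}$, $(2-2g)\mu_i$, $0$ and $0$. The forms $b_{ij}$ $(i<j)$ and
$\mu_i$ on $C^r$ are non-zero and have pairwise different multidegrees. So a relation
can involve only $\kappa$ and $\nu$, and then it holds already on $\cM_g$.

If $g=2$, then $\kappa\ne0$ and $\nu=-\frac32\kappa$. If $g\ge3$, then $\nu-\kappa$ is
exact and non-zero by Lemma~\ref{lem:nonzero}, while $\kappa$ is not exact by
Lemma~\ref{lem:complete}. So $\kappa$ and $\nu$ are independent in this case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
By Lemma~\ref{lem:nonzero}, $\frac1{\pi\ii}\del\delbar\varphi=\nu-\kappa$ is a non-zero
exact tautological form. If $g=2$ it spans $\tR^2(\cM_g)$. If $g\ge3$ it spans
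$\tR^2(\cM_g)$ together with the non-exact form $\kappa$. This proves the first
assertion.

Let $g\ge3$ and suppose that the Levi form of $f$ is tautological. It is exact, so
$\del\delbar(f-s\varphi)=0$ for some $s\in\R$. By Lemma~\ref{lem:complete} the
function $f-s\varphi$ is constant. The converse follows from the first assertion.
\end{proof}

\end{document}
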